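# Global Existence for the Isotropic Landau Model via an $L^2$ Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $L^2$ norm is non-increasing along the isotropic Landau equation for every $\gamma\in[-3,-2]$, including the Coulomb case $\partial_tf=(-\Delta)^{-1}f\,\Delta f+f^2$. Combined with linear parabolic theory, this gives a short proof of the global existence theorem of Bowman and Ji, under weaker assumptions and without the Fisher information. An independent appendix gives a direct proof of their monotonicity theorem for the Fisher information.

## 1. Introduction

We study non-negative solutions $f(t,v)$ of the isotropic Landau, or Krieger–Strain, equation
$$\partial_tf=\partial_{v_i}\int_{\mathbb R^3}|v-w|^{2+\gamma}(\partial_{v_i}-\partial_{w_i})[f(v)f(w)]\,dw,\qquad \gamma\in[-3,-2].\tag{1.1}$$
Put $\lambda=-2-\gamma\in[0,1]$ and $K(z)=|z|^{-\lambda}$. The equation then reads
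$$\partial_tf=\operatorname{div}(a\nabla f-f\nabla a)=a\Delta f+hf,\qquad a=K*f,\quad h=-\Delta a\ge0.\tag{1.2}$$
In the Coulomb case $\gamma=-3$, a change of time scale turns it into
$$\partial_tf=(-\Delta)^{-1}f\,\Delta f+f^2.\tag{1.3}$$

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\|f\|_{L^1_m}=\int\langle v\rangle^m|f|$. Bowman and Ji [3, Theorem 1.2] proved that (1.1) has a global solution, smooth and positive for $t>0$, for data in $L^\infty\cap L^1_m$ with $m$ large and with finite Fisher information $i(f)=\int|\nabla f|^2/f$. Our main theorem contains theirs.

**Theorem 1.1.** *Let $\gamma\in[-3,-2]$, and let $f_{\rm in}\in L^2\cap L^1_7(\mathbb R^3)$ be non-negative and not identically zero. Then (1.1) has a strictly positive classical solution $f\in C^\infty((0,\infty)\times\mathbb R^3)$ such that $f(t)\to f_{\rm in}$ in $L^1\cap L^2$ as $t\to0$. Its mass is constant and its $L^2$ norm is non-increasing.*

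*If $f_{\rm in}$ is bounded, then $f$ is bounded on $(0,T)\times\mathbb R^3$ for every $T$, and $f(t)\to f_{\rm in}$ weak-$*$ in $L^\infty$.*

The proof in [3] rests on the monotonicity of $i(f)$. We do not use that result. Since it is of interest in itself, the appendix reproves it for a range of potentials containing the range $[2-3\sqrt3,\,2\sqrt2-2]$ of [3, Theorem 1.1]. Here $\mathcal S$ is the Schwartz space.

**Theorem 1.2.** *Let $\alpha:(0,\infty)\to(0,\infty)$ be differentiable, with $-\frac72\le r\alpha'(r)/\alpha(r)\le2\sqrt2-2$. Let $0\le f\in C^1([0,T];\mathcal S)$ solve (1.1) with $|v-w|^{2+\gamma}$ replaced by $|v-w|^2\alpha(|v-w|)$. Then $i(f(t))$ is non-increasing.*

### 1.1. History and Earlier Work

Krieger and Strain [13] introduced (1.3), with $\delta f^2$ in place of $f^2$, as a model for the Landau–Coulomb equation. They obtained global solutions for radially decreasing data when $\delta<2/3$. Gressman, Krieger and Strain [7] reached $\delta<74/75$, and Gualdani and Guillen [8] reached $\delta=1$, for data with the same symmetry. Gualdani and Zamponi [10] constructed even weak solutions. Without symmetry, Gualdani and Guillen [9] propagated $L^p$ norms by Hardy's inequality, a method that degenerates as $\gamma\to-3$.

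Bowman and Ji [3] treated the whole range of $\gamma$ by building on the Fisher information estimate of Guillen and Silvestre [11] for the Landau equation. The recent account in [6] also explains global regularity through the Fisher information, and notes that existence for rough data had not been established.

The work closest to ours is [7]. It proves the case $p=2$,
$$\int f^3\le\frac94\int (B*f)\nabla f\cdot\nabla f,\tag{1.4}$$
of a family of inequalities valid for even matrix kernels $B\ge0$ with $-\partial_i\partial_jB_{ij}=\delta_0$. Two such kernels are considered there: the isotropic kernel $G\,\mathrm{Id}$, where $G(z)=1/(4\pi|z|)$, and the Landau kernel
$$L(z)=\frac1{8\pi}D^2|z|=\frac{G(z)}2\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).$$

### 1.2. Outline and Main Ideas

Along (1.3) we have
$$\frac d{dt}\int f^2=-2\int(G*f)|\nabla f|^2+\int f^3.$$
With the isotropic kernel, (1.4) just fails to give a sign, because $9/4>2$. But $L\le\frac12G\,\mathrm{Id}$. Using the *Landau* kernel in (1.4) therefore gives
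$$\int f^3\le\frac98\int(G*f)|\nabla f|^2,$$
and the $L^2$ norm decreases. For other $\gamma$ we write the reaction kernel as a mixture of Gaussians. The Gaussian Poincaré inequality raises the constant by only $\frac12$, and $\frac98+\frac12<2$.

Section 2 constructs approximate solutions, and Section 3 proves the $L^2$ estimate. This estimate is subcritical, so linear theory gives uniform bounds on all derivatives (Sections 4 and 5). Section 6 passes to the limit. No local existence theory, continuation criterion or nonlinear $H^k$ estimate is needed.

The moment computation in Section 4 is the one in [3, Section 5]. Rescaling to restore ellipticity at large velocities is a familiar device for the Landau equation; see [4].

## 2. Preliminary Set-up

We use three classical facts about the linear equation
$$\partial_tu=\operatorname{div}(b\nabla u-u\nabla b)=b\Delta u-u\Delta b.\tag{2.1}$$
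Below, $C^\beta$ is the parabolic Hölder space, of order $\beta$ in space and $\beta/2$ in time. The letters $I,J$ denote compact intervals, with $I$ in the interior of $J$.

**(P1) The Cauchy problem** [5, Chapters 2 and 9]. Suppose that $\inf b>0$, and that $b$ and all its spatial derivatives are bounded and continuous on $[0,T]\times\mathbb R^3$. Each $u(0)\in\mathcal S$ then gives a unique solution $u\in C^1([0,T];\mathcal S)$. Its seminorms are controlled by $T$, $u(0)$ and the bounds on $b$, by Grönwall's lemma for $\|\langle v\rangle^mu\|_{H^j}$. If $u(0)\ge0$, then
$$0\le u(t)\le\|u(0)\|_\infty\exp\int_0^t\|\Delta b\|_\infty.$$

**(P2) The Harnack and Hölder estimates** [1, Theorems 3 and 4]. Let $u\ge0$ solve (2.1) in $J\times B_2$, with $\Lambda^{-1}\le b\le\Lambda$ and $\sup_t\|\nabla b\|_{L^4(B_2)}\le\Lambda$. Then for some $\beta_0=\beta_0(\Lambda)\in(0,1)$,
$$\|u\|_{C^{\beta_0}(I\times B_1)}\le C(\Lambda,I,J)\sup_{t\in J}\|u(t)\|_{L^1(B_2)}.$$
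The drift is admissible because $4>3$. Harnack's inequality bounds $u$ by its $L^1$ norm at a later time, and the Hölder estimate then applies.

**(P3) The Schauder estimate** [14, Chapter IV, Theorem 10.1]. Let $\beta>0$ be a non-integer, and let $u$ be a smooth solution of (2.1) in $J\times B_2$. If $b\ge\Lambda^{-1}$, and $b$ and $\Delta b$ have norm at most $\Lambda$ in $C^\beta(J\times B_2)$, then
$$\|u\|_{C^{\beta+2}(I\times B_1)}\le C(\Lambda,\beta,I,J)\|u\|_{L^\infty(J\times B_2)}.$$

For $0<\varepsilon\le1$ we regularize the kernel by setting
$$K_\varepsilon(z)=\varepsilon+(\varepsilon+|z|^2)^{-\lambda/2},\qquad H_\varepsilon=-\Delta K_\varepsilon.$$
Direct differentiation and the divergence theorem give, uniformly in $\varepsilon$,
$$|D^j(K_\varepsilon-\varepsilon)|\le C_j|z|^{-\lambda-j}\quad(j\ge0),\qquad H_\varepsilon\ge0,\qquad\int_{B_1}H_\varepsilon\le4\pi.\tag{2.2}$$

The symmetry $f\mapsto cf(ct,v)$ lets us assume $\int f_{\rm in}=1$. By truncation and mollification, choose probability densities $f_{\rm in}^\varepsilon\in\mathcal S$ that are bounded in $L^2\cap L^1_7$ and converge there to $f_{\rm in}$. Take them uniformly bounded if $f_{\rm in}$ is bounded.

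**Lemma 2.1.** *Equation (1.2), with kernel $K_\varepsilon$ and datum $f^\varepsilon_{\rm in}$, has a solution $f_\varepsilon\in C^\infty([0,1/\varepsilon];\mathcal S)$ which is a probability density at every time.*

*Proof.* Let $X\subset C([0,1/\varepsilon];L^1)$ be the closed convex set of curves of probability densities. For $g\in X$, the function $b=K_\varepsilon*g\ge\varepsilon$ satisfies the hypotheses of (P1), with bounds independent of $g$. Let $\Phi(g)$ solve (2.1) with datum $f^\varepsilon_{\rm in}$. It is non-negative and conserves mass, so $\Phi(g)\in X$.

By (P1), $\Phi(X)$ is bounded in $C^1([0,1/\varepsilon];\mathcal S)$, hence relatively compact in $C([0,1/\varepsilon];\mathcal S)$ and in $X$. If $g_n\to g$ in $X$, the coefficients converge uniformly, so every limit point of $\Phi(g_n)$ equals $\Phi(g)$ by uniqueness. Thus $\Phi$ is continuous, and Schauder's fixed point theorem gives a solution. Differentiating the equation shows that it is smooth in time. ∎

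## 3. The $L^2$ Norm along the Krieger–Strain Flow

Let $p_s(z)=(4\pi s)^{-3/2}e^{-|z|^2/4s}$ and $P_sf=p_s*f$. Recall that $G*p_s=\int_s^\infty p_t\,dt$.

**Lemma 3.1.** *For $0\le f\in\mathcal S$ and $s>0$,*
$$\int f^2P_sf\le\frac{13}8\int(G*P_sf)|\nabla f|^2.$$

*Proof.* Put $g=f^{3/2}$ and $D=\int(G*P_sf)|\nabla f|^2$.

We first run the argument of [7] with the Landau kernel. Since $\Delta^2|z|=-8\pi\delta_0$, we have $-\partial_i\partial_j(L_{ij}*p_s)=p_s$. The operator norm of $L*p_s$ is at most $\frac12G*p_s$. Integrating by parts in $v$ and in $w$,
$$\int gP_sg=\iint(L*p_s)(v-w)\nabla g(v)\cdot\nabla g(w)\le\frac12\iint(G*p_s)(v-w)\,|\nabla g(v)||\nabla g(w)|.$$
Since $\nabla g=\frac32\sqrt f\,\nabla f$,
$$|\nabla g(v)||\nabla g(w)|\le\frac98\Big(f(w)|\nabla f(v)|^2+f(v)|\nabla f(w)|^2\Big).$$
Hence
$$\int gP_sg\le\frac98D.\tag{3.1}$$

Next put $P=P_{s/2}$, whose kernel is the Gaussian of covariance $s\,\mathrm{Id}$. The Gaussian Poincaré inequality [2, Section 4.1] and Jensen's inequality give
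$$P(f^2)\le(Pf)^2+sP(|\nabla f|^2),\qquad(Pf)^3\le(Pg)^2.$$
As $P$ is self-adjoint and $P^2=P_s$,
$$\int f^2P_sf=\int Pf\,P(f^2)\le\int gP_sg+s\int(P_sf)|\nabla f|^2.\tag{3.2}$$
Finally, $p_t\ge(s/t)^{3/2}p_s$ for $t\ge s$. Integrating in $t$ gives $G*p_s\ge2s\,p_s$, so the last term of (3.2) is at most $\frac12D$. Together with (3.1), this proves the lemma. ∎

**Proposition 3.2.** *The norm $\|f_\varepsilon(t)\|_{L^2}$ is non-increasing.*

*Proof.* Write $f=f_\varepsilon$, $a=K_\varepsilon*f$ and $h=H_\varepsilon*f$. Multiplying (1.2) by $2f$ and integrating by parts,
$$\frac d{dt}\int f^2=-2\int a|\nabla f|^2+\int hf^2.$$
If $\lambda=0$, then $h=0$ and we are done. If $\lambda>0$, Euler's integral for the Gamma function gives
$$(\varepsilon+|z|^2)^{-\lambda/2}=\int_0^\infty k(t)p_t(z)\,dt,\qquad k(t)=c_\lambda t^{(1-\lambda)/2}e^{-\varepsilon/4t},\quad c_\lambda>0.$$
Here $k(0+)=0$, and $k'\ge0$ because $\lambda\le1$. Writing $k(t)=\int_0^tk'(s)\,ds$, we obtain
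$$K_\varepsilon=\varepsilon+\int_0^\infty k'(s)\,G*p_s\,ds,\qquad H_\varepsilon=\int_0^\infty k'(s)\,p_s\,ds.$$
Integrating Lemma 3.1 against $k'(s)\,ds$ yields $\int hf^2\le\frac{13}8\int a|\nabla f|^2$. Since $\frac{13}8<2$, the proposition follows. ∎

## 4. Propagation of Moments and Ellipticity Estimates

In Sections 4 and 5 we fix $T\ge1$, take $\varepsilon\le1/T$ and $t\le T$, and keep the notation $f=f_\varepsilon$, $a$, $h$. Constants may depend on $T$, $\lambda$ and the initial data, but not on $\varepsilon$.

**Lemma 4.1.** *We have $\|f(t)\|_{L^2}+\|f(t)\|_{L^1_7}\le C$.*

*Proof.* The $L^2$ bound is Proposition 3.2. Since $K_\varepsilon\le2+|z|^{-1}\mathbf 1_{B_1}$, it implies $a\le C$. For a smooth $\varphi$ with polynomially bounded derivatives,
$$\frac d{dt}\int f\varphi=\int f\,(a\Delta\varphi+2\nabla a\cdot\nabla\varphi).\tag{4.1}$$
Take the convex function $\varphi=\langle v\rangle^7$. By symmetry,
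$$2\int f\,\nabla a\cdot\nabla\varphi=\iint f(v)f(w)\,\nabla K_\varepsilon(v-w)\cdot(\nabla\varphi(v)-\nabla\varphi(w))\le0,$$
because $\nabla K_\varepsilon(z)$ is a non-positive multiple of $z$. As $\Delta\varphi\le C\varphi$, Grönwall's lemma finishes the proof. ∎

The length over which the equation diffuses in unit time is comparable to
$$\rho(v)=\tfrac12\big(\varepsilon+\langle v\rangle^{-\lambda}\big)^{1/2},\qquad\tfrac12\langle v\rangle^{-1/2}\le\rho(v)\le1.$$
On any ball of radius $3$, both $\rho$ and $\langle\cdot\rangle$ vary by at most an absolute factor.

**Lemma 4.2.** *We have $C^{-1}\rho^2\le a\le C\rho^2$, and $\|\nabla a(t)\|_{L^4(B_2(x))}\le C\rho(x)^2$ for every $x\in\mathbb R^3$.*

*Proof.* By Lemma 4.1, half of the mass lies in a fixed ball $B_R$. Hence
$$a(v)\ge\varepsilon+\tfrac12\big(1+(|v|+R)^2\big)^{-\lambda/2}\ge C^{-1}\rho(v)^2.$$
For the upper bounds, put $q=\langle v\rangle f$. It is bounded in $L^1\cap L^{7/4}$, because
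$$\int q^{7/4}\le\Big(\int f^2\Big)^{3/4}\Big(\int\langle v\rangle^7f\Big)^{1/4}.$$
From (2.2) and $\langle v\rangle^\lambda\le2\langle v-w\rangle^\lambda\langle w\rangle$ we get
$$\langle v\rangle^\lambda|D^j(a-\varepsilon)|\le C\big(1+|z|^{-1-j}\mathbf 1_{B_1}\big)*q,\qquad j=0,1.$$
Now $|z|^{-1}\in L^{7/3}(B_1)$ and $|z|^{-2}\in L^{28/19}(B_1)$. By Young's inequality, the right side is bounded in $L^\infty$ for $j=0$, and in $L^\infty+L^4$ for $j=1$. Both upper bounds follow. ∎

## 5. Hölder Estimates of All Orders

For a centre $x\in\mathbb R^3$ and a function $u(t,v)$, write $u^x(t,y)=u(t,x+\rho(x)y)$. Then $f^x$ solves (2.1) with
$$b=\rho(x)^{-2}a^x,\qquad-\Delta b=h^x.$$

**Proposition 5.1.** *There is $\beta_0\in(0,1)$ such that, for every $\beta\in\{\beta_0,\beta_0+2,\beta_0+4,\dots\}$ and every compact interval $I\subset(0,T)$,*
$$\|f^x\|_{C^\beta(I\times B_1)}\le C_{\beta,I}\langle x\rangle^{-5}\qquad\text{for all }x\in\mathbb R^3.\tag{5.1}$$
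*Moreover, $b$ is bounded in $C^\beta(I\times B_1)$, uniformly in $x$ and $\varepsilon$.*

*Proof.* Choose $J\subset(0,T)$ with $I$ in its interior. By Lemmas 4.1 and 4.2, we have $C^{-1}\le b\le C$ on $B_2$, and
$$\|\nabla b(t)\|_{L^4(B_2)}\le C\rho(x)^{2-1-3/4}\le C,\qquad\|f^x(t)\|_{L^1(B_2)}\le C\rho(x)^{-3}\langle x\rangle^{-7}\le C\langle x\rangle^{-5}.$$
So (P2) gives (5.1) for $\beta=\beta_0$.

Suppose that (5.1) holds for some $\beta$ and all intervals. Let $M$ be either $K_\varepsilon-\varepsilon$ or $H_\varepsilon$, and fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Split
$$(M*f)^x(t,y)=\int(\chi M)(z)\,f(t,x-z+\rho(x)y)\,dz+\int\big((1-\chi)M\big)(x+\rho(x)y-w)\,f(t,w)\,dw.$$
We estimate both terms in $C^\beta(J\times B_2)$.

In the first term, $\|\chi M\|_{L^1}\le C$ by (2.2). The argument of $f$ stays in $B_3(x)$, where $\rho$ and $\langle\cdot\rangle$ are comparable to their values at $x$. Applying (5.1) at centres in that ball bounds this term by $C\langle x\rangle^{-5}$.

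In the second term, the first factor depends only on $y$, and by (2.2) it and its $y$-derivatives are $O(\langle x-w\rangle^{-\lambda})$. The second factor is $f^w(t,0)$, whose norm in $C^{\beta/2}(J)$ is at most $C\langle w\rangle^{-5}$. This term is therefore bounded by
$$C\int\langle x-w\rangle^{-\lambda}\langle w\rangle^{-5}\,dw\le C\langle x\rangle^{-\lambda}\int\langle w\rangle^{-4}\,dw\le C\rho(x)^2.$$

Since also $\varepsilon\le4\rho(x)^2$, both $b$ and $\Delta b$ are bounded in $C^\beta(J\times B_2)$. As $f^x\le C\langle x\rangle^{-5}$ on $J\times B_2$, (P3) gives (5.1) for $\beta+2$. ∎

## 6. Concluding the Proof of Global Existence

*Proof of Theorem 1.1.*

**Step One: The limit.** By Proposition 5.1, all derivatives of $f_\varepsilon$ and of $a_\varepsilon=K_\varepsilon*f_\varepsilon$ are locally bounded in $(0,\infty)\times\mathbb R^3$, uniformly for small $\varepsilon$. Moreover,
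$$f_\varepsilon\le C\langle v\rangle^{-5},\qquad|\nabla f_\varepsilon|\le C\langle v\rangle^{-9/2}\tag{6.1}$$
on compact time intervals in $(0,\infty)$. Along a subsequence, $f_\varepsilon\to f\ge0$ in $C^\infty_{\rm loc}$. By dominated convergence, $a_\varepsilon\to a=K*f$ pointwise, and hence in $C^\infty_{\rm loc}$. Thus $f$ solves (1.2). By (6.1), $K*\nabla f$ converges absolutely and equals $\nabla a$, so $f$ solves (1.1).

By (6.1) again, $f_\varepsilon(t)\to f(t)$ in $L^1\cap L^2$ for each $t>0$. So $f(t)$ has mass one, and $\|f(t)\|_{L^2}$ is non-increasing and at most $\|f_{\rm in}\|_{L^2}$.

**Step Two: Positivity.** We have $a>0$ and $\partial_tf-a\Delta f=hf\ge0$. If $f(t_0,v_0)=0$ with $t_0>0$, the strong maximum principle gives $f(t_0,\cdot)\equiv0$. This is impossible, since the mass is one.

**Step Three: The initial datum.** For $\varphi\in C_c^\infty$ and $t\le1$, identity (4.1) and Lemmas 4.1 and 4.2 give
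$$\Big|\int(f_\varepsilon(t)-f_{\rm in}^\varepsilon)\varphi\Big|\le C_\varphi t.$$
Hence $f(t)\to f_{\rm in}$ weakly in $L^2$ as $t\to0$. The convergence is strong because $\|f(t)\|_{L^2}\le\|f_{\rm in}\|_{L^2}$. The bound in $L^1_7$ passes to $f$ by Fatou's lemma, and gives convergence in $L^1$.

**Step Four: Bounded data.** Let $N(t)=\|f_\varepsilon(t)\|_\infty$, and suppose that $N(0)\le N_0$ for all $\varepsilon$. By (2.2), $H_\varepsilon*f_\varepsilon\le C(1+N)$. So (P1) gives
$$N(t)\le N_0\exp\Big(C\int_0^t(1+N)\Big).$$
Therefore $N\le2N_0$ on an interval $[0,\tau]$ independent of $\varepsilon$. On $[\tau,T]$ we use (6.1). Boundedness and convergence in $L^1$ imply weak-$*$ convergence in $L^\infty$. ∎

## Appendix A. The Fisher Information along the Flow

Here we prove Theorem 1.2, which was not used above. The doubling of variables and the reduction to even functions on the sphere are ideas of Guillen and Silvestre [11]. One computation in polar coordinates replaces the vector field calculus of [3].

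The first lemma is a weak form of an inequality from [11], where the substitution $g=e^{U/2}$ also appears. The constant is $15/4$ in [11] and $9/2$ in Ji's work [12].

**Lemma A.1.** *If $U$ is smooth and even on $S^2$, then $\int e^U|\nabla^2U|^2\ge\frac{10}3\int e^U|\nabla U|^2$.*

*Proof.* Integrating $\operatorname{div}(e^U|\nabla U|^2\nabla U)$ over the sphere gives
$$\int e^U\big(2\nabla^2U(\nabla U,\nabla U)+|\nabla U|^2\Delta U+|\nabla U|^4\big)=0.$$
Let $g=e^{U/2}$, so that $2\nabla^2g=g\,(\nabla^2U+\frac12\nabla U\otimes\nabla U)$. By the identity above,
$$4\int|\nabla^2g|^2=\int e^U\Big(|\nabla^2U|^2-\tfrac12|\nabla U|^2\Delta U-\tfrac14|\nabla U|^4\Big)\le\int e^U\Big(|\nabla^2U|^2+\tfrac14(\Delta U)^2\Big)\le\frac32\int e^U|\nabla^2U|^2.$$
The non-zero eigenvalues of $-\Delta$ on even functions are at least $6$. Bochner's formula therefore gives
$$4\int|\nabla^2g|^2=4\int\big((\Delta g)^2-|\nabla g|^2\big)\ge20\int|\nabla g|^2=5\int e^U|\nabla U|^2.\qquad∎$$

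Put $A(r)=r^2\alpha(r)$, which we also regard as a radial function on $\mathbb R^3$. Then $\kappa=rA'/A$ takes values in $[-\frac32,2\sqrt2]$. In particular, $A$ is locally Lipschitz for $r>0$, and $A+r|A'|\le C(r^{-3/2}+r^3)$. The equation is $\partial_tf=Q(f,f)$, where
$$Q(g,f)=(A*g)\Delta f-f\Delta(A*g).$$
Let $\mu=\langle v\rangle^{-20}$. For $f=e^u$, the first variation of the Fisher information is
$$\langle i'(f),\phi\rangle=\int\big(2\nabla u\cdot\nabla\phi-|\nabla u|^2\phi\big).$$

**Lemma A.2.** *Suppose that $f=e^u\le C\mu$, and that all derivatives of $u$ of positive order are bounded. Then $\langle i'(f),Q(f,f)\rangle\le0$.*

*Proof.* A star denotes evaluation at $w$. We have $Q(f,f)=\operatorname{div}(fV)$ with $V=\int A(v-w)(\nabla u-\nabla u_*)f_*\,dw$. Integrating by parts,
$$\langle i'(f),Q(f,f)\rangle=-\int(2\Delta u+|\nabla u|^2)\operatorname{div}(fV)=2\int V\cdot\operatorname{div}(fD^2u)=-2\int f\,D^2u:DV.$$
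Inserting $V$ and symmetrizing in $v$ and $w$, we find
$$-\langle i'(f),Q(f,f)\rangle=\iint ff_*\Big[A\big(|D^2u|^2+|D^2u_*|^2\big)+(D^2u+D^2u_*)(\nabla A,\nabla u-\nabla u_*)\Big],$$
where $A$ and $\nabla A$ are evaluated at $v-w$.

Set $v=c+z$, $w=c-z$ and $r=|z|$. For fixed $c$, the function $U(z)=u(c+z)+u(c-z)$ is even, and $|D^2u|^2+|D^2u_*|^2\ge\frac12|D^2U|^2$. With $\kappa=\kappa(2r)$, it suffices to show that
$$\mathcal D:=\int e^UA(2r)\Big[|D^2U|^2+\frac\kappa r\,D^2U\Big(\frac zr,\nabla U\Big)\Big]dz\ge0.$$

Use the coordinates $z=e^s\sigma$ with $\sigma\in S^2$. The radial, mixed and tangential blocks of $r^2D^2U$ are
$$X=U_{ss}-U_s,\qquad Y=\nabla_\sigma U_s-\nabla_\sigma U,\qquad\nabla^2_\sigma U+U_s\,\mathrm{Id}.$$
Let $W(s)=A(2r)/r$, so that $W'=(\kappa-1)W$, and put $d\nu=e^UW\,ds\,d\sigma$. Then
$$\mathcal D=\int\Big[X^2+2|Y|^2+|\nabla_\sigma^2U|^2+2U_s\Delta_\sigma U+2U_s^2+\kappa\,(XU_s+Y\cdot\nabla_\sigma U)\Big]d\nu.$$
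Integrating by parts in $\sigma$ and then in $s$,
$$\int U_s\Delta_\sigma U\,d\nu=-\iint W\Big[\partial_s\big(e^U|\nabla_\sigma U|^2\big)-e^U\nabla_\sigma U_s\cdot\nabla_\sigma U\Big]ds\,d\sigma=\int\big(\kappa|\nabla_\sigma U|^2+Y\cdot\nabla_\sigma U\big)d\nu.$$
The boundary term at $r=\infty$ vanishes by the decay of $f$. The one at $r=0$ vanishes because $W=O(r^{-5/2})$ and, by evenness, $\nabla_\sigma U=O(r^2)$. Thus
$$\mathcal D=\int\Big[\big(X^2+\kappa XU_s+2U_s^2\big)+\big(2|Y|^2+(\kappa+2)Y\cdot\nabla_\sigma U\big)+2\kappa|\nabla_\sigma U|^2+|\nabla_\sigma^2U|^2\Big]d\nu.$$
The first group is non-negative, since $\kappa^2\le8$. Completing the square in the second and applying Lemma A.1 on each sphere,
$$\mathcal D\ge\int\Big(\frac{10}3+2\kappa-\frac{(\kappa+2)^2}8\Big)|\nabla_\sigma U|^2\,d\nu.$$
The coefficient is concave in $\kappa$, and it is positive at $\kappa=-\frac32$ and at $\kappa=2\sqrt2$. Hence $\mathcal D\ge0$. ∎

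*Proof of Theorem 1.2.* For $0<\delta\le1$, Lemma A.2 applies to $f_\delta=f+\delta\mu$. By bilinearity,
$$\partial_tf_\delta=Q(f_\delta,f_\delta)-\delta E,\qquad E=Q(f,\mu)+Q(\mu,f_\delta),$$
and $|E|+|\nabla E|\le C\langle v\rangle^3\mu$ uniformly in $\delta$ and $t$. So for $t_1<t_2$,
$$i(f_\delta(t_2))-i(f_\delta(t_1))\le C\int_{t_1}^{t_2}\!\!\int\langle v\rangle^3\,\delta\mu\,\big(1+|\nabla\log f_\delta|^2\big).\tag{A.1}$$
Since $f\ge0$, Taylor's formula gives $|\nabla f(v)|^2\le2f(v)\sup_{B_1(v)}(|\nabla f|+|D^2f|)$. It follows that
$$\delta\mu|\nabla\log f_\delta|^2\le|\nabla f_\delta|^2/f_\delta\le C\mu.$$

At each point, $\nabla\log f_\delta$ stays bounded as $\delta\to0$: where $f=0$ we have $\nabla f=0$, and it equals $\nabla\log\mu$. By dominated convergence, the right side of (A.1) tends to zero and $i(f_\delta(t))\to i(f(t))$. Therefore $i(f(t_2))\le i(f(t_1))$. ∎
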